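# Explaining Behavioural Inequivalence by Fixpoint Formulae of Polynomial Length

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every behavioural equivalence class in a finite system is defined by a μ-calculus formula of polynomial length. The formula is a plain string, with no shared subformulae and no systems of equations. In Hennessy-Milner logic, this length is exponential in the worst case. Our construction is generic in the transition type, which is given by a set functor with a separating set of monotone modalities of bounded arity. For labelled transition systems, labelled Markov chains and non-negatively weighted systems with $n$ states, it runs in polynomial time and yields length $O(n^4)$. It rests on a translation that removes sharing from formula dags by keeping the shared values in fixpoint variables. As a consequence, finite transition systems and Markov chains have characteristic formulae of polynomial length, where previous constructions were exponential. Our formulae alternate once between least and greatest fixpoints, and this is optimal: alternation-free formulae need exponential length on transition systems with linearly many actions. Over a fixed set of actions, greatest fixpoints alone suffice to define the classes.

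## 1 Introduction

Two states of a finite transition system that are not bisimilar can be told apart by a formula of Hennessy-Milner logic. For example, if $x$ has a loop and a transition to a deadlock, and $y$ has only a loop, then $\Diamond\Box\bot$ holds at $x$ and fails at $y$. Such *distinguishing formulae* can be computed efficiently [6], provided that they are represented as dags. The proviso matters, because these formulae tend to reuse their subformulae. Already the recursion
$$\phi_0=\Diamond\top,\qquad \phi_{k+1}=\Diamond\phi_k\wedge\Diamond\neg\phi_k$$
describes a dag of linear size that unfolds into a formula of exponential length. Figueira and Gorín [10] proved that, in the worst case, no choice of modal formula avoids this growth.

Other system types have their own distinguishing formulae, for instance labelled Markov chains [7]. Wißmann, Milius and Schröder [22] treat many types at once by working with coalgebras. In quasilinear time they compute a dag containing a *certificate* for every equivalence class, that is, a formula that holds exactly on that class. They ask whether weighted systems have certificates of subexponential tree size, and whether small certificates can be computed efficiently [22, Section 6]. The same gap appears for *characteristic formulae*, which describe a state among all systems. They are small as systems of equations [20], but solving the equations to obtain a single formula takes exponential space [4, 17].

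In the present work, we close this gap by moving to the μ-calculus [15]. Fixpoints are not needed to *express* certificates, but we show that they make certificates exponentially shorter. They cannot simply be used as abbreviations, since a fixpoint variable stands for the value of its whole binder and may only occur positively.

Our main result (Theorem 3.7) takes a modal formula dag of size $N$ and a truth value for each of its nodes. It produces a μ-calculus formula of length $O(N^4)$ that holds, in every system, exactly at the states where the nodes take these values. This gives certificates of polynomial length for all system types with enough monotone modalities (Corollary 3.9). The question in [22] concerns formulae without fixpoints, and we do not decide it in that form. With fixpoints, both of its parts have a positive answer for non-negative weights; negative weights are discussed in Remark 3.11.

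We then derive characteristic formulae of polynomial length (Corollary 5.3), and we determine how much fixpoint alternation is needed. For labelled transition systems with $n$ states, the worst-case length of certificates is as follows.

| Logic | Fixed set of actions | Arbitrary set of actions |
|---|---|---|
| Hennessy-Milner logic | exponential [10] | exponential [10] |
| Alternation-free μ-calculus | polynomial (Theorem 4.1) | exponential (Theorem 6.2) |
| μ-calculus with one alternation | $O(n^4)$ (Corollary 3.9) | $O(n^4)$ and $\Omega(n^2)$ (Theorem 6.2) |

**Related Work.** The polynomial bounds on distinguishing formulae that we know of all allow sharing. This includes Cleaveland's algorithm [6], the coalgebraic algorithms [14, 22], and recent work on behavioural distances [11]. Martens and Groote [16] show that finding a shortest distinguishing Hennessy-Milner formula is NP-hard. Characteristic formulae have been studied for transition systems [3, 17, 20] and for coalgebras [8]. Aceto et al. [1] compare their explicit and equational forms for simulation-based preorders. In Section 5 we borrow an idea of Browne, Clarke and Grumberg [3], who combine certificates with a global invariant.

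Bruse, Friedmann and Lange [4] study the translation of equation systems into plain formulae. The known translations are exponential, and an efficient one would solve parity games in polynomial time. Our translation does not meet this obstacle, because its input has no fixpoints and it fixes the truth value of every node. In first-order logic, definitions can be eliminated at polynomial cost [2], but the method needs quantifiers and equality. Our lower bound plays two strategies against each other, in the manner of Karchmer and Wigderson [13]. Hella and Vilander [12] develop a general formula size game for the μ-calculus.

## 2 Preliminaries

We write $\phi[\psi/X]$ for substitution. The empty conjunction is $\top$ and the empty disjunction is $\bot$.

### 2.1 Coalgebra

We use the standard notions of universal coalgebra [18].

**Definition 2.1.** Let $F$ be a set functor. An *$F$-coalgebra* $(C,c)$ is a set $C$ of states with a map $c\colon C\to FC$. A *morphism* $h\colon(C,c)\to(D,d)$ is a map with $d\cdot h=Fh\cdot c$. Two states are *behaviourally equivalent*, written $x\sim y$, if some morphism identifies them.

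States of different coalgebras are compared in the disjoint union. As usual, we assume that $F$ preserves injections, and we regard $FW$ as a subset of $FD$ when $W\subseteq D$.

**Example 2.2.** Let $A$ be a finite non-empty set of actions.

1. *Labelled transition systems* are the coalgebras for $(\mathcal P(-))^A$. Here $\sim$ is bisimilarity.
2. *Labelled Markov chains* are the coalgebras for $(\mathcal D(-)+1)^A$, where $\mathcal DX$ is the set of finitely supported distributions on $X$.
3. *Non-negatively weighted systems* are the coalgebras for $\mathbb R_{\ge0}^{(-)}$, which sends $X$ to the set of finitely supported maps $X\to\mathbb R_{\ge0}$.

### 2.2 Coalgebraic Fixpoint Logics

An $r$-ary modality $\heartsuit$ is interpreted by a *predicate lifting* [19], a family of maps $[\![\heartsuit]\!]_X\colon(\mathcal PX)^r\to\mathcal P(FX)$ that commutes with preimages. Its *dual* is obtained by complementing all arguments and the result. We fix a set $\Lambda$ of modalities that is closed under duals and whose liftings are monotone in every argument.

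**Definition 2.3.** The set $\Lambda$ is *separating* if for every finite $X$ and all $t\ne t'$ in $FX$, some set $[\![\heartsuit]\!]_X(U_1,\dots,U_r)$ contains exactly one of $t,t'$. It is *separating by singletons* if $\heartsuit$ can always be chosen unary and $U_1$ a singleton (cf. [14]).

**Example 2.4.** The usual modalities for the three types in Example 2.2, together with their duals, are monotone and separating by singletons. They are, respectively:

1. $\langle a\rangle$, with dual $[a]$;
2. $\langle a\rangle_p$, stating that $a$ is enabled and leads into the argument with probability at least $p$;
3. $\langle\ge w\rangle$, stating that the total weight into the argument is at least $w$.

**Syntax.** The formulae of the *coalgebraic μ-calculus* [5] are given by
$$\phi::=\top\mid\bot\mid X\mid\phi\wedge\phi\mid\phi\vee\phi\mid\heartsuit(\phi,\dots,\phi)\mid\mu X.\phi\mid\nu X.\phi .$$
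The *length* of a formula is the number of nodes in its syntax tree. The negation $\neg\phi$ of a closed formula is obtained by dualizing all operators, and has the same length.

A formula is a *μν-formula* if no ν-bound variable occurs free in a subformula $\mu X.\psi$. So least fixpoints may depend on inner greatest fixpoints, but there is no further alternation. A μν-formula is *alternation-free* if, in addition, no μ-bound variable occurs free in a subformula $\nu X.\psi$. A formula is *guarded* if a modality lies between every variable occurrence and its binder.

**Semantics.** Given a coalgebra $(C,c)$ and a valuation $\sigma$ of the variables by subsets of $C$, a formula has a *value* $[\![\phi]\!]_\sigma\subseteq C$. The binders $\mu$ and $\nu$ denote least and greatest fixpoints, and
$$[\![\heartsuit(\phi_1,\dots,\phi_r)]\!]_\sigma=c^{-1}\big[[\![\heartsuit]\!]_C([\![\phi_1]\!]_\sigma,\dots,[\![\phi_r]\!]_\sigma)\big].$$
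Behaviourally equivalent states satisfy the same closed formulae. A closed formula *distinguishes* two states if it holds at exactly one of them. It is a *certificate* of a set $U\subseteq C$ if its value is $U$.

### 2.3 Formula Dags

**Definition 2.5.** A *formula dag* is a list of gates $0,\dots,d-1$. Each gate is labelled by $\top$, $\bot$, $\wedge$, $\vee$ or a modality. For each argument it has an edge to an earlier gate, and edges may be negated. The *size* of the dag is the number of gates and edges.

In a coalgebra, each gate $j$ has a value $G_j\subseteq C$. A *type* $\tau$ assigns a truth value to every gate. We write $[\![\tau]\!]$ for the set of states that lie in $G_j$ for exactly those $j$ that $\tau$ makes true.

## 3 Constructing Short Certificates

### 3.1 Sharing by Fixpoints

We first describe the idea informally. A certificate can be built by starting from all states and discarding sets $K_0,K_1,\dots$ in turn, each defined in terms of the earlier ones. Suppose that $K_0$ is defined by a long formula $\kappa$, and that the remaining work $\theta$ refers to $K_0$ many times. Consider
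$$\neg\kappa\wedge\mu S.(\kappa\vee\theta).$$
The first conjunct discards the states in $K_0$, so it does no harm to put them into $S$. Inside $\theta$, the variable $S$ then serves as a copy of $K_0$ that costs one symbol.

The copy is inexact, because $S$ also contains the states satisfying $\theta$. This cannot be avoided: the final result has to pass through $S$. Nor can we subtract the surplus, since variables occur only positively. We need a *mask*, a formula that is true on the states discarded so far and false on the others.

The obvious mask would again contain all earlier definitions with all their masks, and so be exponentially long. We instead compute it by a nested pair of fixpoints that replays the discarding process from the inexact copies. This formula contains no earlier masks, which keeps the total length polynomial.

### 3.2 Peeling Programs

We begin with a normal form for dags that has no negation and in which every computed set is discarded.

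**Definition 3.1.** A *peeling program* is a list of instructions $s=0,\dots,M-1$. Instruction $s$ has a tag, *peel* or *store*, and two fixpoint-free formulae $f_s,g_s$ in variables $\mathsf Z,\mathsf K_0,\dots,\mathsf K_{s-1}$. For a store instruction, $g_s=\mathsf Z$.

In a coalgebra $(C,c)$, the program computes the sets
$$Z_0=C,\qquad K_s=f_s(Z_s,K_0,\dots,K_{s-1}),\qquad Z_{s+1}=Z_s\setminus K_s .$$
Its *result* is $Z_M$. It is *sound* in $(C,c)$ if $g_s(Z_s,K_0,\dots,K_{s-1})=Z_{s+1}$ for all $s$, and $K_s\subseteq Z_s$ for all peel instructions.

In a sound program, a peel instruction removes part of the current set $Z_s$. A store instruction only names a set of states that have already been removed.

**Lemma 3.2.** For every formula dag of size $N$ and every type $\tau$, there is a peeling program that is sound in every coalgebra and has result $[\![\tau]\!]$. It has $O(N)$ instructions, $O(N)$ occurrences of $\mathsf Z$ and total length $O(N^2)$. Its peel instructions have total length $O(N)$.

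### 3.3 Storing Sets in Fixpoint Variables

In this subsection, $K_0,\dots,K_{M-1}$ are arbitrary subsets of $C$, and $Z_s=C\setminus(K_0\cup\dots\cup K_{s-1})$. The variable $S_j$ will hold the inexact copy of $K_j$.

**Definition 3.3.** A valuation $\sigma$ is *$s$-valid* if $K_j\subseteq\sigma(S_j)\subseteq K_j\cup Z_s$ for all $j<s$.

**Lemma 3.4 (Storing).** For each $s<M$, let $\kappa_s$ and $\gamma_s$ be formulae with free variables among $S_0,\dots,S_{s-1}$. Suppose that under every $s$-valid valuation they have the values $K_s$ and $Z_{s+1}$, respectively. Let $\eta$ be $\mu$ or $\nu$, and put
$$\theta_M=\top,\qquad\theta_s=\gamma_s\wedge\eta S_s.\big(\kappa_s\vee(\gamma_s\wedge\theta_{s+1})\big).$$
Then $\theta_0$ is a certificate of $Z_M$.

Note that $\theta_{s+1}$ occurs only once in $\theta_s$. It remains to find short formulae $\kappa_s$ and $\gamma_s$.

### 3.4 Construction of Masks

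Fix a peeling program. For one of its formulae $f$, let $f\langle\alpha,\beta\rangle$ be the result of replacing $\mathsf Z$ by $\alpha$ and each $\mathsf K_j$ by $S_j\wedge\beta$. Thus $\beta$ acts as the mask.

**Construction 3.5.** Put $\alpha_0=\top$ and
$$\alpha_{s+1}=\begin{cases}\nu X.\big(\alpha_s\wedge g_s\langle X\vee S_s,\;Y\rangle\big)&\text{if $s$ is a peel instruction,}\\ \alpha_s&\text{otherwise,}\end{cases}$$
$$\beta_i=\mu Y.\bigvee_{s<i,\ s\text{ peel}}f_s\langle\alpha_s,\;Y\rangle .$$
Finally, put
$$\kappa_s=f_s\big\langle\alpha_s[\beta_s/Y],\;\beta_s\big\rangle,\qquad\gamma_s=g_s\big\langle\alpha_s[\beta_s/Y],\;\beta_s\big\rangle .$$

Given a mask $Y$, the formula $\alpha_s$ computes $Z_s$. The formula $g_s$ may need $Z_s$ many times, but $\alpha_{s+1}$ contains $\alpha_s$ only once. Inside $g_s$, the set $Z_s$ is rebuilt from its two parts: the new set $Z_{s+1}$, held in $X$, and the removed set $K_s$, held in $S_s$. The least fixpoint $\beta_i$ then builds the mask itself, since a mask that covers the first $s$ instructions suffices to compute the next removed set.

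**Lemma 3.6 (Masking).** Let the program be sound in $(C,c)$, and let $\sigma$ be $i$-valid.

1. If $s\le i$ and $C\setminus Z_s\subseteq\sigma(Y)\subseteq C\setminus Z_i$, then $[\![\alpha_s]\!]_\sigma=Z_s$.
2. $[\![\beta_i]\!]_\sigma=C\setminus Z_i$.
3. If $i<M$, then $[\![\kappa_i]\!]_\sigma=K_i$ and $[\![\gamma_i]\!]_\sigma=Z_{i+1}$.

### 3.5 Complexity Analysis

For the program from Lemma 3.2, the formulae $\alpha_s$, $\beta_s$, $\alpha_s[\beta_s/Y]$ and $\theta_0$ have length $O(N)$, $O(N^2)$, $O(N^3)$ and $O(N^4)$, respectively. This yields our main result.

**Theorem 3.7.** From a formula dag of size $N$ and a type $\tau$, one can compute in time $O(N^4)$ a closed μν-formula of length $O(N^4)$ whose value in every coalgebra is $[\![\tau]\!]$.

In particular, whenever a dag of size $N$ distinguishes two states of a possibly infinite system, so does a formula of length $O(N^4)$. The theorem can be applied as a postprocessing step to any algorithm that outputs dags over monotone modalities. For our bounds, the dag produced by plain partition refinement, as in [6], is enough.

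**Lemma 3.8.** Let $\Lambda$ be separating, with arities at most $r\ge1$, and let $(C,c)$ have $n$ states. There is a formula dag of size $O(rn^2)$ in which two states have the same type iff they are behaviourally equivalent. If $\Lambda$ is separating by singletons, size $O(n)$ suffices.

**Corollary 3.9.** Under the assumptions of Lemma 3.8, every behavioural equivalence class has a certificate that is a μν-formula of length $O(r^4n^8)$.

For labelled transition systems, labelled Markov chains and non-negatively weighted systems, the length is $O(n^4)$. For rational weights, these certificates are computable in polynomial time.

**Remark 3.10.** Construction 3.5 need not produce guarded formulae. The certificates in Corollary 3.9 can be made guarded, and their length remains polynomial.

**Remark 3.11.** With negative weights, the modalities are not monotone, so fixpoints over them are not defined. However, the proof of Theorem 3.7 only uses that gates denote monotone operators on subsets of $C$. Any unary operator $\heartsuit$ on subsets of $C$ extends to a monotone binary one,
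$$\heartsuit^+(U,V)=\bigcup\{\heartsuit(W)\mid W\subseteq U,\ C\setminus W\subseteq V\},$$
which satisfies $\heartsuit^+(U,C\setminus U)=\heartsuit(U)$. If these operators and their duals are admitted, the bound $O(n^4)$ also holds for arbitrary real weights. The operator $\heartsuit^+$ need not come from a predicate lifting. The resulting certificates are nevertheless invariant under behavioural equivalence, since they are equivalent to modal formulae.

## 4 Transition Systems over a Fixed Set of Actions

Lemma 3.4 works with either kind of fixpoint, so alternation enters only through the masks. For transition systems with few actions, masks can be written without fixpoints.

**Theorem 4.1.** In a labelled transition system with $n\ge2$ states and action set $A$, every bisimilarity class has a guarded certificate of length $n^{O(|A|)}$ that uses only greatest fixpoints. The same holds for least fixpoints.

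The proof explains, level by level, why a discarded state differs from the target. With the stored copies at hand, an explanation usually refers to at most one earlier explanation. Each action causes an exception at no more than one level.

For unlabelled systems, the setting of the exponential lower bound in [10], adding greatest fixpoints therefore reduces the length to a polynomial.

## 5 Characteristic Formulae

A certificate only describes a state within its own system. A closed formula is *characteristic* for a state $x$ if, in every coalgebra, it holds exactly at the states equivalent to $x$. Passing to the quotient, we may assume that the finite coalgebra $(C,c)$ is *minimal*, that is, distinct states are inequivalent.

**Definition 5.1.** A *one-step description* of $y\in C$ is a fixpoint-free formula $\omega_y$ in variables $(X_z)_{z\in C}$ with the following property. Let $(D,d)$ be a coalgebra, $W\subseteq D$ and $h\colon W\to C$. Under the valuation $X_z\mapsto h^{-1}(z)$, a state $w\in D$ satisfies $\omega_y$ iff $d(w)\in FW$ and $Fh(d(w))=c(y)$.

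For labelled transition systems, we can take
$$\omega_y=\bigwedge_{a\in A}\Big([a]\bigvee_{y\xrightarrow{a}z}X_z\;\wedge\bigwedge_{y\xrightarrow{a}z}\langle a\rangle X_z\Big).$$
For labelled Markov chains, take a conjunct $\langle a\rangle_pX_z$ for every $a$-transition from $y$ to $z$ with probability $p>0$, and a conjunct $\neg\langle a\rangle_1\top$ for every action $a$ disabled at $y$. The sets $h^{-1}(z)$ are disjoint and the bounds for each enabled action add up to $1$, so they are met with equality. In both cases, a system with $n$ states and $m$ transitions has descriptions of total length $O(m+n|A|)$.

**Theorem 5.2.** Let $(C,c)$ be finite and minimal, with one-step descriptions of total length $e$. For each $y\in C$, let $\psi_y$ be a certificate of $\{y\}$ of length at most $\ell$. Suppose that the $\psi_y$ are mutually exclusive in every coalgebra. Then
$$\chi_x=\psi_x\wedge\nu W.\bigvee_{y\in C}\Big(\psi_y\wedge\omega_y\big[(\psi_z\wedge W)/X_z\big]_{z\in C}\Big)$$
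is characteristic for $x$ and has length $O(e\ell)$.

**Corollary 5.3.** Every state of a labelled transition system or labelled Markov chain with $n$ states and $m$ transitions has a characteristic μν-formula of length $O((m+n|A|)\,n^4)$. For labelled transition systems with $n\geq 2$, there is also an alternation-free characteristic formula of length $n^{O(|A|)}$.

## 6 Worst Case Length of Certificates

We now show that the alternation in Corollary 3.9 cannot be removed, even if only two states are to be distinguished.

**Example 6.1.** The transition system $T_k$ has the $5k+2$ states $z$, $u_0$ and $u_t,p_t,p'_t,q_t,q'_t$ for $1\le t\le k$. There is one action $a_y$ for each state $y\ne z$. The state $y$ has the set $V_y$ of $a_y$-successors, and every other state has the set $U_y$ of $a_y$-successors:

| $y$ | $U_y$ | $V_y$ |
|---|---|---|
| $u_0$ | $\{z\}$ | $\emptyset$ |
| $u_t$ ($t\ge1$) | $\{z,p_t,p'_t,q_t,q'_t\}$ | $\{p_t,p'_t,q_t,q'_t\}$ |
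| $p_t,\ p'_t$ | $\{z,u_{t-1}\}$ | $\{u_{t-1}\}$ |
| $q_t,\ q'_t$ | $\{z,u_{t-1}\}$ | $\{z\}$ |

By induction on $t$, no other state is bisimilar to $z$.

**Theorem 6.2.** Let $\phi$ be a closed formula that distinguishes $z$ and $u_k$ in $T_k$.

1. If $\phi$ is alternation-free, then its length is at least $2^{\lfloor k/2\rfloor}$.
2. In any case, its length is at least $k(k+1)/2$.

The reason is that every step of an explanation involves $z$. While $z$ is on the true side, the explanation can only loop through greatest fixpoints. While $z$ is on the false side, it can only loop through least fixpoints. At each level, we can choose to keep $z$ on its side (via $p_t,p'_t$) or to move it to the other side (via $q_t,q'_t$). An alternation-free formula cannot offer both kinds of loop at once.

Theorem 6.2 also shows that the exponential dependence on $|A|$ in Theorem 4.1 is necessary.

**Open Problem 6.3.** What is the exact worst-case length of μ-calculus certificates in labelled transition systems? Our bounds are $\Omega(n^2)$ and $O(n^4)$.

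## 7 Conclusions and Further Work

Certificates and characteristic formulae do not need sharing in order to be of polynomial size. A plain μ-calculus formula suffices, and it can be obtained generically from the dags that existing algorithms compute. One alternation of fixpoints is enough in general and is necessary for labelled transition systems. With a fixed set of actions, no alternation is needed.

Our formulae are short because they use fixpoint variables as memory, and we do not claim that they are easier to read than dags. Beyond Open Problem 6.3, it would be interesting to know whether alternation is needed for Markov chains with a fixed set of actions. Another question is whether similar bounds hold for behavioural preorders, whose logics are not closed under duals.

## A Appendix: Omitted Proofs

### Details for Section 3 (Constructing Short Certificates)

**Proof of Lemma 3.2.** Put $D_j=G_j$ if $\tau$ makes gate $j$ false, and $D_j=C\setminus G_j$ otherwise. Then $[\![\tau]\!]$ is the complement of $\bigcup_jD_j$. Each $D_j$ arises by applying the operator of gate $j$, or its dual, to sets of the form $D_i$ or $C\setminus D_i$, one for each edge from $j$ to $i$. The same holds for $C\setminus D_j$. Define
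$$R_j=C\setminus(D_0\cup\dots\cup D_{j-1}),\quad L_j=D_j\cap R_j,\quad H_j=D_j\setminus R_j,\quad E_j=(C\setminus D_j)\setminus R_j .$$
Then $C\setminus R_j=L_0\cup\dots\cup L_{j-1}$. For $i<j$, put $N_{ij}=E_i\cup L_{i+1}\cup\dots\cup L_{j-1}$. This set is disjoint from $R_j$, and
$$D_i=H_i\cup L_i,\qquad C\setminus D_i=R_j\cup N_{ij}.\tag{1}$$
The second equation holds because $C\setminus D_i=E_i\cup R_{i+1}$ and $R_{i+1}=L_{i+1}\cup\dots\cup L_{j-1}\cup R_j$.

We process the gates in order, and use the name of a computed set for its variable. When gate $j$ is reached, $\mathsf Z$ has the value $R_j$, and $H_i,E_i,L_i$ have been computed for all $i<j$. We append the following instructions.

1. For each edge from $j$ to $i$, store $N_{ij}$ using its defining union.

   By (1), there are now formulae $d_j$ and $\bar d_j$ with the values $D_j$ and $C\setminus D_j$. Their length is $O(1+r_j)$, where $r_j$ is the arity of gate $j$.

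2. Store $H_j$ using $d_j\wedge(L_0\vee\dots\vee L_{j-1})$, and store $E_j$ using $\bar d_j\wedge(L_0\vee\dots\vee L_{j-1})$.

3. Peel $L_j$ using $f=\mathsf Z\wedge d_j$ and $g=\mathsf Z\wedge\bar d_j$.

All stored sets are disjoint from $R_j$, and step 3 turns $R_j$ into $R_{j+1}$. So the program is sound and has result $[\![\tau]\!]$.

Gate $j$ contributes $r_j+3$ instructions, each of length $O(N)$, and $O(1+r_j)$ occurrences of $\mathsf Z$. Its only peel instruction has length $O(1+r_j)$. Summing over $j$ gives the stated bounds. ∎

**Proof of Lemma 3.4.** For $s=0,1,\dots$ in turn, let $\sigma(S_s)$ be the value of the subformula $\eta S_s.(\dots)$. This is well defined, because the free variables of that subformula are among $S_0,\dots,S_{s-1}$. Put $T_s=[\![\theta_s]\!]_\sigma$. Since $\sigma(S_s)$ is a fixpoint,
$$\sigma(S_s)=[\![\kappa_s]\!]_\sigma\cup([\![\gamma_s]\!]_\sigma\cap T_{s+1}),\qquad T_s=[\![\gamma_s]\!]_\sigma\cap\sigma(S_s).$$

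We show by induction on $s\le M$ that $\sigma$ is $s$-valid. Suppose that $\sigma$ is $j$-valid for all $j<s$. For these $j$, the formulae $\kappa_j$ and $\gamma_j$ have the values $K_j$ and $Z_{j+1}$, which are disjoint. The two equations therefore give
$$T_j=Z_{j+1}\cap T_{j+1},\qquad\sigma(S_j)=K_j\cup T_j .$$
Iterating the first of these, we get $T_j=Z_s\cap T_s$ for all $j<s$. Hence $K_j\subseteq\sigma(S_j)\subseteq K_j\cup Z_s$, as required.

For $s=M$, the same calculation gives $T_0=Z_M\cap T_M=Z_M$. ∎

**Proof of Lemma 3.6.** We start with an observation. Let $s\le i$ with $s<M$, and let $\alpha,\beta$ be formulae with
$$[\![\alpha]\!]_\sigma=Z_s\qquad\text{and}\qquad C\setminus Z_s\subseteq[\![\beta]\!]_\sigma\subseteq C\setminus Z_i .$$
For $j<s$, we have $K_j\subseteq C\setminus Z_s$ and $K_j\subseteq\sigma(S_j)\subseteq K_j\cup Z_i$. So $S_j\wedge\beta$ has exactly the value $K_j$. By soundness,
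$$[\![f_s\langle\alpha,\beta\rangle]\!]_\sigma=K_s\qquad\text{and}\qquad[\![g_s\langle\alpha,\beta\rangle]\!]_\sigma=Z_{s+1}.\tag{2}$$
Changing the values of $X$ and $Y$ does not affect $i$-validity, so (2) also applies under such modified valuations.

*Item 1.* We use induction on $s$; the case $s=0$ is trivial. Suppose that $s+1\le i$ and $C\setminus Z_{s+1}\subseteq\sigma(Y)\subseteq C\setminus Z_i$. The induction hypothesis applies and gives $[\![\alpha_s]\!]_\sigma=Z_s$. For a store instruction, $Z_{s+1}=Z_s$ and we are done.

For a peel instruction, we have $Z_s=Z_{s+1}\cup K_s$ and $K_s\subseteq\sigma(S_s)\subseteq K_s\cup Z_i\subseteq Z_s$. Let $\Phi$ be the map on subsets of $C$ given by the body of $\alpha_{s+1}$. Note that $X$ is not free in $\alpha_s$.

If $Z_{s+1}\subseteq W\subseteq Z_s$, then $W\cup\sigma(S_s)=Z_s$, so $\Phi(W)=Z_{s+1}$ by (2). In particular, $Z_{s+1}$ is a fixpoint of $\Phi$, so the greatest fixpoint $W^*$ contains it. Also $W^*\subseteq[\![\alpha_s]\!]_\sigma=Z_s$. Hence $W^*=\Phi(W^*)=Z_{s+1}$.

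*Item 2.* Let $\Psi$ be the map given by the body of $\beta_i$. By item 1 and (2), the disjunct for a peel instruction $s<i$ has the value $K_s$ whenever the value of $Y$ lies between $C\setminus Z_s$ and $C\setminus Z_i$.

The union of these sets $K_s$ is $C\setminus Z_i$. So $C\setminus Z_i$ is a fixpoint of $\Psi$, and the least fixpoint $W^*$ is contained in it.

Conversely, we show $C\setminus Z_s\subseteq W^*$ by induction on $s\le i$. The case $s=0$ and the step for a store instruction are trivial. For a peel instruction $s<i$, the induction hypothesis gives $K_s\subseteq\Psi(W^*)=W^*$. Hence $W^*=C\setminus Z_i$.

*Item 3.* By items 1 and 2, the formula $\alpha_i[\beta_i/Y]$ has the value $Z_i$. Now apply (2) with $s=i$ and $\beta=\beta_i$. ∎

**Proof of Theorem 3.7.** Take the program from Lemma 3.2 and the formulae $\kappa_s,\gamma_s$ from Construction 3.5. Their free variables are among $S_0,\dots,S_{s-1}$. By Lemma 3.6, they meet the assumptions of Lemma 3.4 in every coalgebra. With $\eta=\mu$, we obtain a closed formula $\theta_0$ with the value $[\![\tau]\!]$.

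*Alternation.* The only ν-bound variable is $X$. Its occurrences lie in formulae $g_s\langle X\vee S_s,Y\rangle$, where $g_s$ has no fixpoints. The formulae $\beta_i$ that are substituted for $Y$ do not have $X$ free. So $X$ is not free in any μ-subformula.

*Length.* The peel instructions have total length $O(N)$. Hence $\alpha_s$ has length $O(N)$, the formula $\beta_s$ has length $O(N^2)$, and $\alpha_s[\beta_s/Y]$ has length $O(N^3)$.

In forming all the $\kappa_s$ and $\gamma_s$, we replace $O(N)$ occurrences of $\mathsf Z$ by formulae of length $O(N^3)$. We also replace $O(N^2)$ occurrences of variables $\mathsf K_j$ by formulae of length $O(N^2)$. The formula $\theta_0$ contains each $\kappa_s$ once and each $\gamma_s$ twice, so its length is $O(N^4)$. All substitutions can be carried out in time linear in the length of the output. ∎

**Proof of Lemma 3.8.** We maintain a partition $\Pi$ of $C$ in which every block is the value of a gate. We start with $\{C\}$ and the gate $\top$. Let $q\colon C\to\Pi$ be the quotient map.

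Suppose that some block $B$ contains states $y,y'$ with $Fq(c(y))\ne Fq(c(y'))$. Since $\Lambda$ is separating and liftings commute with preimages, there are a modality $\heartsuit$ and unions of blocks $U_1,\dots$ such that the *test* $\heartsuit(U_1,\dots)$ holds at exactly one of $y,y'$. We add gates for these unions, for the test, and for the two parts into which the test divides $B$. We then split $B$.

This step increases the size by $O(rn)$. If $\Lambda$ is separating by singletons, the argument of the test is a single block, and the increase is $O(1)$.

After fewer than $n$ steps, $Fq\cdot c$ is constant on every block. Then $q$ is a morphism to a coalgebra on $\Pi$. States of the same type lie in the same block and are therefore equivalent. Conversely, equivalent states agree on all gates. ∎

**Proof of Corollary 3.9.** Apply Theorem 3.7 to the dag from Lemma 3.8 and the type of a state in the given class. For the three concrete system types, use Example 2.4. There, a test is found in polynomial time by comparing the transitions of all states into each block. ∎

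**Details for Remark 3.10.** In the proof of Lemma 3.8, every block is an intersection of fewer than $n$ tests and complements of tests. So each argument of a test is a Boolean formula of length $O(n^2)$ in earlier tests, and the truth values of the tests determine the equivalence class.

Define $D_j,R_j,L_j,H_j,E_j$ as in the proof of Lemma 3.2, but for the tests only. When test $j$ is reached, (1) expresses each earlier $D_i$ and its complement by a formula of length $O(n)$, with $N_{ij}$ written out as a union. Consequently, for every $i\le j$, both $D_i$ and its complement are expressed by formulae of polynomial length with a modality at the root.

The sets $H_j,E_j,L_j,R_{j+1}$ are Boolean combinations of length $O(n)$ of $D_0,\dots,D_j$. So we can store $H_j$ and $E_j$, and peel $L_j$, using formulae in which every variable lies under a modality. For this program, Construction 3.5 and Lemma 3.4 yield a guarded formula of polynomial length.

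### Details for Section 4 (Transition Systems over a Fixed Set of Actions)

**Proof of Theorem 4.1.** Let $\approx_0$ relate all states. Let $y\approx_{k+1}y'$ hold if, for every action $a$, the states $y$ and $y'$ have $a$-successors in the same $\approx_k$-classes. These relations decrease with $k$, and $\approx_n$ is bisimilarity. Fix a state $x$, and write $C_k$ for its $\approx_k$-class.

Let $K_0,K_1,\dots$ list the $\approx_1$-classes other than $C_1$, then the $\approx_2$-classes other than $C_2$, and so on up to $\approx_n$. The list has $M\le n^2$ entries, and $Z_M=C_n$. We construct fixpoint-free formulae $\kappa_s,\gamma_s$ for Lemma 3.4.

Suppose that $K_s$ is listed as an $\approx_{k+1}$-class. Then $Z_s\subseteq C_k$. So for each $\approx_k$-class $B\ne C_k$ there is a variable $S_B$ such that every $s$-valid valuation $\sigma$ satisfies
$$B\subseteq\sigma(S_B)\subseteq B\cup C_k .$$
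Fix $k$, and evaluate all formulae under such valuations. For a union $U$ of $\approx_k$-classes, let $h(U)$ be the disjunction of the $S_B$ with $B\subseteq U$ and $B\ne C_k$. Its value agrees with $U$ outside $C_k$.

*Separating formulae.* For $1\le j\le k$, a *side class of level $j$* is an $\approx_j$-class contained in $C_{j-1}\setminus C_j$. The side classes of level at most $j$ partition $C\setminus C_j$, so there are fewer than $n$ side classes in all. For each side class $P$, we construct formulae $\delta_P$ and $\bar\delta_P$ such that

- $\delta_P$ is true on $C_k$ and false on $P$;
- $\bar\delta_P$ is false on $C_k$ and true on $P$.

Once these exist for all levels up to $j$, we have exact formulae for all $\approx_j$-classes and their complements:

(i) An $\approx_j$-class $B\ne C_j$ lies in a side class $P$ of level at most $j$. Then $h(B)\wedge\bar\delta_P$ defines $B$, and $h(C\setminus B)\vee\delta_P$ defines $C\setminus B$.

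(ii) With $P$ ranging over the side classes of level at most $j$, the formula $h(C_j)\vee\bigwedge_P\delta_P$ defines $C_j$, and $h(C\setminus C_j)\wedge\bigvee_P\bar\delta_P$ defines $C\setminus C_j$.

Now let $P$ have level $j$. There are an action $a$ and an $\approx_{j-1}$-class $B$ such that the property of having an $a$-successor in $B$ holds on one of $P$ and $C_j$ and fails on the other. We choose $B\ne C_{j-1}$ if possible.

*Case 1: $B\ne C_{j-1}$.* Express $\langle a\rangle B$ and $[a](C\setminus B)$ using (i). One of these formulae serves as $\delta_P$ and the other as $\bar\delta_P$. Each contains one formula of lower level.

*Case 2: $B=C_{j-1}$, and $x$ has an $a$-successor in $U=C_{j-1}\setminus C_{k-1}$.* The set $U$ is a union of $\approx_{k-1}$-classes, so every state in $C_k$ has such a successor. No state in $P$ has an $a$-successor in $C_{j-1}$. Put
$$\delta_P=\langle a\rangle h(U),\qquad\bar\delta_P=[a]h(C\setminus C_{j-1}).$$
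The value of $h(U)$ lies between $U$ and $C_{j-1}$. The value of $h(C\setminus C_{j-1})$ contains $C\setminus C_{j-1}$ and is disjoint from $U$. So both formulae are as required.

*Case 3: $B=C_{j-1}$, and $x$ has no $a$-successor in $C_{j-1}\setminus C_{k-1}$.* Proceed as in Case 1, but using (ii). Each formula now contains up to $n$ formulae of lower level.

We claim that in Case 3, the number $j-1$ is the least $t$ such that $x$ has no $a$-successor in $C_t\setminus C_{k-1}$. This is clear for $j=1$. For $j\ge2$, take $y\in P$. One of $x,y$ has an $a$-successor in $C_{j-1}\subseteq C_{j-2}$. Since $x\approx_{j-1}y$, both have an $a$-successor in $C_{j-2}$. The one with no $a$-successor in $C_{j-1}$ thus has one in $C_{j-2}\setminus C_{j-1}$.

This last set is a union of $\approx_{j-1}$-classes other than $C_{j-1}$. By our choice of $B$, the states $x$ and $y$ have $a$-successors in the same such classes. So $x$ has an $a$-successor in $C_{j-2}\setminus C_{j-1}\subseteq C_{j-2}\setminus C_{k-1}$, which proves the claim.

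*Length.* By the claim, Case 3 occurs at no more than $|A|$ levels. At such a level, the maximal length $\ell$ of the formulae grows to at most $n\ell+O(n)$. At any other level, it grows by $O(n)$. Hence all $\delta_P$ and $\bar\delta_P$ have length $O(n^{|A|+2})$. By (i) and (ii), all $\approx_k$-classes and their complements are defined by formulae of length $O(n^{|A|+3})$.

Each $\approx_{k+1}$-class is defined by a conjunction of at most $|A|n$ formulae $\langle a\rangle B$ or $[a](C\setminus B)$, where $B$ is an $\approx_k$-class. Both $K_s$ and $Z_{s+1}$ are unions of $\approx_{k+1}$-classes. This gives fixpoint-free formulae $\kappa_s,\gamma_s$ of length $n^{O(|A|)}$ in which every variable lies under a modality. Lemma 3.4, with $\eta=\nu$ or $\eta=\mu$, completes the proof. ∎

### Details for Section 5 (Characteristic Formulae)

**Proof of Theorem 5.2.** In $(C,c)$, the set $C$ is a fixpoint of the body of $\nu W$; this is Definition 5.1 with $h=\mathrm{id}$. So $x$ satisfies $\chi_x$, and so does every state equivalent to $x$.

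Conversely, let $W^*$ be the value of the greatest fixpoint in a coalgebra $(D,d)$. Every $w\in W^*$ satisfies exactly one $\psi_y$, and we put $h(w)=y$. Then $h^{-1}(z)$ is the value of $\psi_z\wedge W$ when $W$ has the value $W^*$. The fixpoint equation shows that $w$ satisfies $\omega_{h(w)}$ under $X_z\mapsto h^{-1}(z)$. Hence $d(w)\in FW^*$ and $Fh(d(w))=c(h(w))$.

Thus $W^*$ is a subcoalgebra of $(D,d)$, and $h$ is a morphism from it to $(C,c)$. So $w\sim h(w)$ for all $w\in W^*$. If $w$ satisfies $\chi_x$, then $h(w)=x$. The bound on the length is immediate. ∎

**Proof of Corollary 5.3.** The certificates from Corollary 3.9 define distinct types of one dag in every coalgebra, so they are mutually exclusive. For the second statement, take the certificates $\psi_y$ from Theorem 4.1 and replace each by $\psi_y\wedge\bigwedge_{z\ne y}\neg\psi_z$. In both cases the certificates are closed, so the binder $\nu W$ adds no alternation. ∎

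### Details for Section 6 (Worst Case Length of Certificates)

**Proof of Theorem 6.2.** We use the evaluation game for $\phi$. Its positions are pairs $(v,y)$ of a node of the syntax tree and a state. Verifier moves at $\vee$ and $\langle a\rangle$, and Refuter moves at $\wedge$ and $[a]$. Play passes from a binder to its body and *jumps* from a variable to its binder. Verifier wins at $\top$, Refuter wins at $\bot$, and a player who cannot move loses. Verifier wins an infinite play iff the outermost binder visited infinitely often is a $\nu$.

We use the following standard facts [9, 21]. Every position is won by one of the players. Each player has a single positional strategy that wins from all positions won by that player. Verifier wins at the root with state $y$ iff $y$ satisfies $\phi$. We fix such strategies, and call $v$ *true at $y$* if Verifier wins $(v,y)$, and *false at $y$* otherwise.

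*Joint plays.* A *configuration* is a pair $\langle v,y\rangle$ with $y\ne z$ such that $v$ has different truth values at $z$ and $y$. It is *positive* if $v$ is true at $z$, and *negative* otherwise. A *joint play* starts at the root with $y=u_k$ and proceeds as follows.

- At $\vee$, follow Verifier's strategy at the state where the node is true. At $\wedge$, follow Refuter's strategy at the state where it is false. At binders and variables, make the only move. These steps preserve $y$ and the sign. The nodes $\top$ and $\bot$ cannot occur.
- At a modal node, the action must be $a_y$, since $z$ and $y$ have the same successors under all other actions. As $V_y\subseteq U_y$, the node is either a diamond true at $z$ or a box false at $z$. The strategy of the player to move takes $z$ to the unique element of $U_y\setminus V_y$. We may take $y$ to any element of $V_y$.

So from $u_t$ with $t\ge1$, we may *choose* any of $p_t,p'_t,q_t,q'_t$, and the sign is preserved. From $p_t$ or $p'_t$, we reach $u_{t-1}$ with the same sign. From $q_t$ or $q'_t$, the state $z$ moves to $u_{t-1}$ and the other state moves to $z$, so we reach $u_{t-1}$ with the opposite sign. We stop at the first modal node reached with $y=u_0$.

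A joint play consists of two ordinary plays through the same nodes, one following each winning strategy. It cannot be infinite, since both players would win. So the next modal node is always reached.

We need two properties of joint plays.

**(P1)** *A segment that starts at $v$ and ends at a descendant $w$ of $v$ visits all nodes on the tree path from $v$ to $w$.* This holds because a subtree can only be entered through its root.

**(P2)** *A positive configuration can only jump to a ν-binder that is true at $z$. A negative one can only jump to a μ-binder that is false at $z$.*

To see (P2), consider a jump to a binder $b$. By (P1), $b$ was visited before, and since its last visit the play has stayed in the subtree of $b$. Both visits involve the position $(b,z)$. Both lie in the same ordinary play, namely that of the player who wins $(b,z)$. Repeating the segment between them gives an infinite play that follows this player's strategy, and $b$ is its outermost recurring binder. So $b$ is a $\nu$ if it is true at $z$, and a $\mu$ otherwise. A variable has the same truth values as its binder, so (P2) follows.

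Call $\langle v,y\rangle$ *confined* if no free variable of $v$ has a binder that (P2) permits for its sign. From a confined configuration, the play stays in the subtree of $v$ as long as the sign does not change. The initial configuration is confined, because $\phi$ is closed.

*Item 1.* We show by induction on $t$ that if a joint play reaches a confined configuration $\langle v,u_t\rangle$, then the subtree of $v$ has at least $2^{\lfloor t/2\rfloor}$ nodes. This is trivial for $t\le1$. Let $t\ge2$. We treat a positive configuration; the negative case is dual.

For $y\in\{p_t,p'_t\}$, continue the play by choosing $y$, up to and including the following modal move. We reach a positive configuration $\langle w_y,u_{t-1}\rangle$ in the subtree of $v$, and the parent of $w_y$ has the action $a_y$. By (P1), the path from $v$ to this parent contains no modal node with the action of the other choice. So the subtrees of $w_{p_t}$ and $w_{p'_t}$ are disjoint. If both configurations are confined, the induction hypothesis gives at least $2\cdot2^{\lfloor(t-1)/2\rfloor}\ge2^{\lfloor t/2\rfloor}$ nodes.

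Otherwise, one of the two nodes, say $w$, has a free variable whose binder is a $\nu$ and is true at $z$. Since $\langle v,u_t\rangle$ is confined, this binder lies on the path from $v$ to $w$. Let $b$ be the topmost ν-binder on that path. As $\phi$ is alternation-free, $b$ has no free μ-bound variable. Its free ν-bound variables are free in $v$, so their binders are false at $z$. By (P2), the play cannot leave the subtree of $b$ while it is positive.

For $y\in\{q_{t-1},q'_{t-1}\}$, continue from $\langle w,u_{t-1}\rangle$ by choosing $y$, up to and including the following modal move. We reach a negative configuration $\langle w_y,u_{t-2}\rangle$ in the subtree of $b$. As before, (P1) shows that the two subtrees obtained are disjoint.

Both configurations are confined. Indeed, a free μ-bound variable of $w_y$ has its binder on the path from $b$ to the parent of $w_y$. By (P1), this binder was visited while the play was positive, so it is true at $z$. The induction hypothesis gives at least $2\cdot2^{\lfloor(t-2)/2\rfloor}=2^{\lfloor t/2\rfloor}$ nodes.

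Applying the claim to the initial configuration proves item 1.

*Item 2.* By duality, assume that the initial configuration is positive. For $1\le t\le k$, choose $p_k,\dots,p_{t+1}$ and then $q_t$. After the following modal move, we reach a negative configuration $\langle w_t,u_{t-1}\rangle$, and the parent of $w_t$ has the action $a_{q_t}$. By (P1), no proper ancestor of $w_t$ has an action $a_{q_{t'}}$ with $t'\ne t$. So the subtrees of $w_1,\dots,w_k$ are pairwise disjoint.

Also by (P1), all proper ancestors of $w_t$ are true at $z$, so $\langle w_t,u_{t-1}\rangle$ is confined. Continue by choosing $p_{t-1},\dots,p_1$. The play stays in the subtree of $w_t$ and reaches modal nodes with the $t$ distinct actions $a_{u_{t-1}},\dots,a_{u_0}$. Hence $\phi$ has at least $1+2+\dots+k$ nodes. ∎
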